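\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}

\title[Dyson's vector model with an arbitrary free measure]{Critical Behavior of the Dyson Hierarchical Vector Model with an Arbitrary Free Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dyson's hierarchical model, continuous symmetry, Thouless effect, zero number, Lee--Yang zeros, critical amplitudes}

\begin{document}

\begin{abstract}
We study Dyson's $O(r)$-symmetric hierarchical model, $r\ge2$, with the marginal interaction $l(d)d^{-2}$. Bleher and Major described its phase transition when the free measure is almost Gaussian and $l_n=l(2^n)$ grows very slowly. We remove both restrictions. For every rotation invariant free measure with tails lighter than Gaussian there is a single critical temperature $T_c$, with finite susceptibility above it and long-range order below it. Off a discrete set of exceptional temperatures, the length of the mean spin has a universal non-Gaussian limit law for $T\le T_c$. The exceptional set is empty for unit spins, so the Thouless-like effect takes place in Dyson's original Heisenberg model. It is not always empty: strongly diluted unit spins show a genuine Thouless effect. When $T_c$ is not exceptional, we prove that $M^2(T)/(T_c-T)$ has a finite positive limit if and only if $\sum_n(l_n\sum_{k\ge n}l_k^{-1})^{-2}<\infty$, and we find its growth otherwise.
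\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. Statement of the Main Results.}

We consider spins $\sigma(j)\in\R^r$, $r\ge2$, indexed by the positive integers. An $n$-block is a set $\{(i-1)2^n+1,\dots,i2^n\}$. Two different sites are at hierarchical distance $d(j,k)=2^{n-1}$ if the smallest block containing them is an $n$-block. Given numbers $l_n=l(2^n)$, the Hamiltonian in $V_n=\{1,\dots,2^n\}$ is
\begin{equation}\label{ham}
\mathcal H_n=-\sum_{1\le j<k\le2^n}J_{jk}\,\sigma(j)\cdot\sigma(k),\qquad J_{jk}=\frac{l(d(j,k))}{d^2(j,k)}.
\end{equation}
The Gibbs measure $\mu_n$ with free measure $\nu$ at temperature $T=1/\beta$ is proportional to $e^{-\beta\mathcal H_n}\prod_j\nu(d\sigma(j))$. We study the mean spin and its size,
\[
\bar\sigma_n=2^{-n}\sum_{j\in V_n}\sigma(j),\qquad M_n(T)=\Bigl(\int|\bar\sigma_n|^2\,d\mu_n\Bigr)^{1/2}.
\]

Dyson \cite{Dy} proved that the Heisenberg model, in which $\nu$ is uniform on the unit sphere of $\R^3$, is ordered at low temperatures if
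\begin{equation}\label{dyson}
\sum_n l_n^{-1}<\infty .
\end{equation}
He conjectured that \eqref{dyson} is necessary. He also expected no Thouless effect, that is, no jump of the magnetization at $T_c$ of the kind present in the inverse square Ising chain \cite{Th,ACCN}. The first conjecture is of Mermin--Wagner type; compare \cite{BPK}.

Bleher and Major \cite[Theorems 1.3 and 1.5]{BM} confirmed both predictions for a class of models, and went much further. They found that at $T_c$ the vector $\bar\sigma_n/M_n$ becomes uniformly distributed on the unit sphere although $M_n\to0$; this is their \emph{Thouless-like effect}. They also obtained the limit law of the radial fluctuations, building on \cite{BM2}, and two-sided bounds near $T_c$. Their method is perturbative. The free measure has a density proportional to
\begin{equation}\label{bmclass}
(1+\epsilon(|x|^2))\exp\{-|x|^2/2-\kappa|x|^4/4\},\qquad\|\epsilon\|_{C^4}<0.01,
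\end{equation}
with $\kappa$ very small, so unit spins are excluded. The sequence $l_n$ is subject to five conditions, which force it to grow very slowly in a way that depends on $\kappa$. We assume only the following, throughout the paper.

\medskip\noindent
{\bf Condition A.} The probability measure $\nu$ is $O(r)$-invariant, $\nu\ne\delta_0$, and $\int e^{a|x|^2}\nu(dx)<\infty$ for every $a$.

\medskip\noindent
{\bf Condition B.} $0<l_{n+1}<4l_n$ for all $n\ge0$, and $l_{n+1}/l_n\to1$.

\medskip\noindent
The inequality says that the interaction decreases with the distance. Put
\[
\tau_n=\sum_{k\ge n}l_k^{-1},\qquad\lambda_n=l_n\tau_n .
\]
Condition B implies that $\lambda_n\to\infty$.

\begin{theorem}\label{T1}
If \eqref{dyson} fails, then for every $T>0$ the limit $\chi(T)=\lim2^nM_n^2(T)$ exists, is finite and positive, and $\sqrt r\,\bar\sigma_n/M_n(T)$ converges in law to a standard normal vector.
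\end{theorem}

The radial fluctuations will be described by the random variable
\[
\Xi=\sum_{k=0}^\infty\frac{d_k-\chi^2_{d_k}}{6\cdot2^k-2},\qquad d_k=(r-1)2^k,
\]
where the $\chi^2_{d_k}$ are independent chi-square variables with $d_k$ degrees of freedom. After standardization, its law is the limit law of \cite{BM}.

\begin{theorem}\label{T2}
Assume \eqref{dyson}. There are a number $0<T_c<\infty$ and a set $\cE\subset(0,T_c]$ with no positive accumulation point such that the following hold.
\begin{enumerate}
\item For $T>T_c$ the conclusions of Theorem \ref{T1} are valid.
\item The finite limit $M(T)=\lim M_n(T)$ exists for every $T$. It is positive if and only if $T<T_c$, and it is continuous at every $T\notin\cE$.
\item If $T\le T_c$ and $T\notin\cE$, then
\begin{gather}
M_n^2(T)-M^2(T)\sim\frac{(r-1)T}6\,\tau_n,\label{size}\\
\frac{l_n}T\bigl(|\bar\sigma_n|^2-M_n^2(T)\bigr)\longrightarrow\Xi.\label{law}
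\end{gather}
The laws in \eqref{law} converge in total variation and with all moments. In particular, $\bar\sigma_n/M_n(T)$ tends in law to the uniform distribution on the unit sphere.
\end{enumerate}
\end{theorem}

For $T\ne T_c$ we define a characteristic length $2^{n(T)}$ by
\[
n(T)=\begin{cases}\min\{n:\ 2^n/l_n\ge\chi(T)\},&T>T_c,\\
\min\{n:\ (r-1)T_c\tau_n/6\le M^2(T)\},&T<T_c,\end{cases}
\]
and we put
\[
Q(T)=\frac{(r-1)T_c\,\tau_{n(T)}}{6\,|T-T_c|}.
\]
If $T_c\notin\cE$, then $Q(T)\sim M^2(T)/(T_c-T)$ as $T\uparrow T_c$.

\begin{theorem}\label{T3}
Assume \eqref{dyson} and $T_c\notin\cE$. Let $T\to T_c$ from either side. Then $n(T)\to\infty$, and the following hold.
\begin{enumerate}
\item If $\sum\lambda_n^{-2}<\infty$, then $Q(T)$ has a finite positive limit, which is the same on the two sides.
\item If $\sum\lambda_n^{-2}=\infty$, then
\[
\log Q(T)\sim\frac{13}{6(r-1)}\sum_{k\le n(T)}\lambda_k^{-2}.
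\]
\end{enumerate}
In both cases $M(T)=(T_c-T)^{1/2+o(1)}$ as $T\uparrow T_c$.
\end{theorem}

The set $\cE$ is defined in Section 3. It is empty for the standard models, but it cannot be omitted from Theorem \ref{T2}.

\begin{theorem}\label{T4}
Assume \eqref{dyson}. Then $\cE=\emptyset$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu$ is uniform on a sphere;
\item[(b)] $\nu$ has a density $e^{-V(|x|^2)}$ with $V\in C^1[0,\infty)$ convex, as in every $|\phi|^4$ model;
\item[(c)] the hypotheses of \cite[Theorem 1.5]{BM} hold, with $\kappa$ small enough.
\end{enumerate}
If $\nu=(1-p)\delta_0+p\,\nu_1$, where $\nu_1$ is uniform on the unit sphere and $p>0$ is small enough, then $\cE=\{T_c\}$ and $M(T)\ge3/4$ for all $T<T_c$.
\end{theorem}

Let us make some remarks on these results. For unit spins and $l_n\sim n^\alpha$, $\alpha>1$, they give the Thouless-like effect, and with positive constants $A,B$,
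\[
M(T)\sim A(T_c-T)^{1/2},\qquad\log\chi(T)\sim B(T-T_c)^{-1/(\alpha-1)}.
\]
The bounds of \cite{BM} say that $Q(T)$ stays between two positive constants, so the existence of the amplitudes is new also in their setting. Condition 3 of \cite{BM} implies $\sum\lambda_n^{-2}<\infty$, and Theorem \ref{T3} shows that their bounds fail whenever this series diverges. For example, unit spins with $l_n=e^{\sqrt n}$ have
\[
M^2(T)=(T_c-T)\,|\log(T_c-T)|^{\frac{13}{12(r-1)}+o(1)} .
\]
There are two things that we do not prove. We give no limit law at the temperatures in $\cE$. We also do not recover the convergence of densities in a weighted $C^2$ norm proved in \cite{BM}; under Condition A the mean spin need not have a density.

Our method is to interpolate the renormalization transformation by a parabolic equation and to count the critical points of the effective potential. By Sturm's theorem their number cannot grow. If one of them survives, we compare the solution with special solutions having the Lee--Yang property. For these we prove a gradient estimate which needs no small parameter. The measure $\nu$ itself need not have the Lee--Yang property.

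Several ingredients come from elsewhere. The equation has the form of the local potential approximation \cite{Fe}, with a time-dependent viscosity which makes it exact. Comparison by counting intersections is classical for parabolic equations; see \cite{An,QS}. Preservation of the Lee--Yang property by hierarchical vector models is due to Kozitskii \cite{Ko}. The weak coupling flow of hierarchical nonlinear $\sigma$-models was constructed in \cite{GK,PR}, and the constant in Theorem \ref{T3}(2) comes from the second coefficient of such a flow.

Section 2 introduces the equation. Section 3 states four auxiliary theorems and deduces Theorems \ref{T1} and \ref{T2} from them. They are proved in Sections 4--7, together with Theorem \ref{T4}. Section 8 contains the proof of Theorem \ref{T3}.

\section{Reformulation as a Parabolic Equation. Basic Inequalities.}

Put $m=r-1$, $\xi_j=\beta^{1/2}\sigma(j)$, $x=(x_1,\dots,x_r)=\beta^{1/2}\bar\sigma_n$, and
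\[
c_n=l_n+\sum_{j\ge0}2^{-j}l_{n+j}.
\]
Then $c_n\sim3l_n$ and $2c_n-c_{n+1}=4l_n-l_{n+1}>0$. To \emph{tilt} a measure by a function means to multiply it by this function and normalize. As in \cite{BM}, let $q_n$ be the law of $x$ under $\mu_n$ tilted by $e^{(c_n-l_n)|x|^2/2}$. The two halves of $V_{n+1}$ interact through the factor $e^{l_nx\cdot x'}$, and so
\begin{equation}\label{rec}
q_{n+1}\text{ is the law of }\tfrac12(x+x')\text{ under }q_n\otimes q_n\text{ tilted by }e^{-c_n|x-x'|^2/4}.
\end{equation}

Let $G_D$ be the centered normal density with covariance $D\cdot\mathrm{Id}$. The times $t_n=\log(2^nc_n^{-1}c_0)$ increase, and $t_{n+1}-t_n\to\log2$. Put $\ep(0)=1/c_0$, $Z_0=q_0*G_{1/c_0}$, and
\[
\ep=\ep(t)=\frac{e^{t-t_n}}{2c_n},\qquad Z_t=q_{n+1}*G_{\ep(t)}\qquad(t_n<t\le t_{n+1}).
\]
Then $\ep(t_n)=1/c_n$, and \eqref{rec} becomes
\begin{equation}\label{flow}
Z_t=\const\cdot Z_{t_n}^2*G_D,\qquad D=\ep(t)-\frac1{2c_n}\qquad(t_n<t\le t_{n+1}).
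\end{equation}
By Condition B, for each $\delta>0$ and all large $t,t'$,
\begin{equation}\label{slow}
\frac{\ep(t)}{\ep(t')}\le2.5\,e^{\delta|t-t'|},\qquad\text{and}\qquad\int_{t_n}^{t_{n+1}}\ep\,dt\sim\frac1{2c_n}\sim\frac1{6l_n}.
\end{equation}

We regard rotation invariant functions as functions of the radius $y\ge0$. For $t_n<t\le t_{n+1}$, let $E_{t,y}$ be the expectation for $\mu_{n+1}$ tilted by
\[
\exp\{(c_{n+1}-l_{n+1})|x|^2/2-|x-ye_1|^2/(2\ep)\},
\]
and define $E_{0,y}$ in the same way from $\mu_0$. Our main objects are
\[
U(t,y)=y+\ep\,\partial_y\log Z_t(y)=E_{t,y}x_1,\qquad\Gamma(t,y)=U(t,y)/y.
\]
For $v\in\R^r$ we have
\begin{equation}\label{mgf}
\log E_{t,y}e^{v\cdot x/\ep}=\frac1\ep\int_y^{|ye_1+v|}U(t,u)\,du .
\end{equation}
In particular $U'=\Var(x_1)/\ep>0$ and $\Gamma=E_{t,y}x_2^2/\ep$, where $U'=\partial_yU$. The function $\Gamma$ is even and analytic in $y$. By Condition A, \eqref{mgf} and the monotonicity of $U$, it tends to $0$ as $y\to\infty$, locally uniformly in $t$ and $\beta$.

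At time $t_n$ the function $Z$ is squared and $\ep$ is halved, so $U$ is continuous in $t$. In between, $\partial_tZ=\frac\ep2\Delta Z$ and $\dot\ep=\ep$. This gives
\begin{align}
\partial_tU&=\frac\ep2\Bigl(U''+\frac myU'-\frac m{y^2}U\Bigr)+(U-y)U',\label{pdeU}\\
\partial_t\Gamma&=\frac\ep2\Bigl(\Gamma''+\frac{r+1}y\Gamma'\Bigr)+(\Gamma-1)(\Gamma+y\Gamma').\label{pdeG}
\end{align}
Other solutions are obtained by starting \eqref{flow} from other radial functions. The solutions of \eqref{pdeG} that do not depend on $y$ satisfy
\begin{equation}\label{const}
\dot\gamma=\gamma(\gamma-1),\qquad\text{that is,}\qquad1/\gamma(t)=1+\const\cdot e^t .
\end{equation}

We use the following form of Sturm's theorem; see \cite{An}, \cite{CP} and \cite[Theorem 52.28]{QS}.

\begin{lemma}\label{sturm}
Let $u$ be a radial classical solution of $u_t=\Delta u+qu$, with $q$ bounded, in a ball or an annulus, and let $u\ne0$ on the boundary. The number of sign changes of $u$ along a radius is finite at positive times and nonincreasing. It drops whenever $t$ passes a time at which $u$ has a multiple zero. A zero at the center counts as multiple.
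\end{lemma}

On each interval $[t_n,t_{n+1}]$, the difference of two solutions of \eqref{pdeG} satisfies such an equation in $\R^{r+2}$, after a change of time and multiplication by a positive factor which removes the drift. The heat flow can be continued past $t_{n+1}$, so the lemma covers the times $t_n$ as well. By subdividing time, it also applies on intervals whose end points move continuously and are not zeros.

For $t_n<t\le t_{n+1}$, let $Y$ have a density proportional to $Z_{t_n}^2(Y)G_D(Y-ye_1)$, and put $\mathbf P_tf(y)=Ef(|Y|)$. We need two properties of $Y$.

\smallskip
(P1) \emph{The law of $|Y|$ is stochastically increasing in $y$.} Indeed, its density depends on $y$ through the factor $\Omega(y|Y|/D)$, where $\Omega(h)$ is the average of $e^{hx_1}$ over the unit sphere. The Taylor coefficients of $\Omega$ are nonnegative, so $\log\Omega(e^u)$ is convex in $u$, and the likelihood ratios are monotone. This argument works for any radial $Z_{t_n}$. Hence \eqref{flow} preserves the monotonicity of the ratio of two functions $Z$, that is, the order of the functions $U$.

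(P2) \emph{We can couple $Y$ with the configuration under $E_{t,y}$ so that, given $Y$, the halves of $V_{n+1}$ are independent, each with the law $E_{t_n,|Y|}$ rotated in the direction of $Y$. In this coupling}
\begin{equation}\label{bridge}
Y=\theta ye_1+(1-\theta)x+\sqrt{\theta D}\,\mathbf n,\qquad\theta=e^{t_n-t},\quad D=(1-\theta)\ep,
\end{equation}
\emph{with an independent standard normal vector $\mathbf n$.} To see this, write $G_\ep(ye_1-x)$ as the integral of $G_{1/(2c_n)}(Y-x)G_D(ye_1-Y)$ over $Y$, and use \eqref{rec}.

\smallskip
Let $\Psi(t,y)=\partial_\beta\log Z_t(y)$. Then
\begin{equation}\label{lin}
\partial_\beta U=\ep\Psi',\qquad\Psi(t,\cdot)=2\mathbf P_t\Psi(t_n,\cdot)+\const .
\end{equation}
At $t=0$ the function $U$ need not increase with $\beta$, but it does so later.

\begin{lemma}\label{mono}
For every compact $I\subset(0,\infty)$ and all large $t$, we have $\partial_\beta U\ge U/(4\beta)$ for all $\beta\in I$ and $y\ge0$.
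\end{lemma}

\begin{proof}
Let $t_n<t\le t_{n+1}$ and $N=2^{n+1}$. Write $f\succeq f_1$ if $f-f_1$ is nondecreasing in $y$. Put $J=N^{-2}(1/\ep-c_{n+1}+l_{n+1})$. Then $0<J<l_n4^{-n}\le J_{jk}$ for $j,k\in V_{n+1}$. Up to an additive constant,
\begin{equation}\label{psi}
2\beta\Psi=\frac{yU}\ep+\sum_{j\ne k}(J_{jk}-J)E_{t,y}\,\xi_j\cdot\xi_k-JN\,E_{t,y}|\xi_1|^2 .
\end{equation}
If $d(j,k)=2^i$, then by (P2) the function $E_{t,y}\,\xi_j\cdot\xi_k$ is obtained from $U(t_i,\cdot)^2$ by applying operators $\mathbf P$. By (P1) it is nondecreasing. Put
\[
\mathbf P=\mathbf P_t\mathbf P_{t_n}\cdots\mathbf P_{t_1},\quad h=c_0y,\quad u=U(0,y),\quad B=E_{0,y}|x|^2.
\]
Keeping only the pairs with $d(j,k)=1$ in \eqref{psi}, we get
\[
2\beta\Psi\succeq yU/\ep+N\,\mathbf P\bigl[(l_0-J)u^2-JB\bigr].
\]
On the other hand, iteration of \eqref{lin} gives $2\beta\Psi=N\,\mathbf P[hu-l_0B]+\const$. Adding $J/l_0$ times this identity, we obtain
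\begin{equation}\label{mix}
\Bigl(1+\frac J{l_0}\Bigr)2\beta\Psi\succeq\frac{yU}\ep+N\,\mathbf P\Bigl[(l_0-J)u^2+\frac J{l_0}(hu-2l_0B)\Bigr].
\end{equation}

We claim that $hu-2l_0B$ increases for large $h$. We have $\partial_hu=\Var(x_1)$ and $B=Ex_1^2+mu/h$. With an independent copy $x'$ of $x$, and for any $\delta>0$,
\[
\partial_hEx_1^2=\tfrac12E(x_1-x_1')^2(x_1+x_1')\le2\delta h\Var(x_1)+8E\bigl[|x|^3;|x|>\delta h\bigr].
\]
The last term tends to $0$ as $h\to\infty$, by Condition A and the bound $e^{hx_1}\le e^{|x|^2/\delta}$ on this event. Hence
\[
\partial_h(hu-2l_0B)\ge u+(h-4l_0\delta h-2l_0m/h)\Var(x_1)-o(1),
\]
which proves the claim.

On a bounded range of $h$ we have $\partial_h(hu-2l_0B)\ge-Ch$ and $\partial_hu^2\ge h/C$. All these bounds are uniform in $\beta\in I$, and $J\to0$. So for large $t$ the bracket in \eqref{mix} is nondecreasing, and $J\le l_0$. By (P1) we conclude that $4\beta\ep\Psi'\ge(yU)'\ge U$.
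\end{proof}

A Gaussian integration gives, for $a>-1$,
\begin{equation}\label{gauss}
\int e^{ac_n|x|^2/2}q_n(dx)=(1+a)^{-r/2}\int_{\R^r}\exp\Bigl\{\frac{ac_n|v|^2}{2(1+a)}\Bigr\}Z_{t_n}(v)\,dv .
\end{equation}
The next lemma contains Dyson's lower bound \cite{Dy}, which we prove by Gaussian domination.

\begin{lemma}\label{ir}
Assume \eqref{dyson}. Then $\int|\sigma(1)-\bar\sigma_n|^2d\mu_n\le rT\tau_0/4$. The limit $M(T)=\lim M_n(T)\in[0,\infty]$ exists, is lower semicontinuous, and satisfies $M^2(T)\ge\int|x|^2d\nu-rT\tau_0/4$. Moreover, $\beta M^2$ is nondecreasing in $\beta$.
\end{lemma}

\begin{proof}
Let $x,x'$ be the averages of the $\xi_j$ over the halves of a $(k+1)$-block in $V_n$. Given the other spins, their law has the form $e^{-l_k|x-x'|^2/2}\pi(dx)\pi(dx')$. The integral of $e^{-l_k|x-x'-v|^2/2}$ with respect to $\pi\otimes\pi$ is a positive definite function of $v$, so it is maximal at $v=0$. Taking its Laplacian at $0$ gives $E|x-x'|^2\le r/l_k$. Thus, under $\mu_n$, the second moment of a block average of spins drops by at most $rT/(4l_k)$ from level $k$ to level $k+1$. By symmetry $E|\sigma(1)-\bar\sigma_n|^2=E|\sigma(1)|^2-E|\bar\sigma_n|^2$, and the first claim follows.

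The marginal of $\mu_{n+1}$ on $V_n$ is $\mu_n$ tilted by a convex radial, hence nondecreasing, function of $\bar\sigma_n$. Therefore $M_{n+1}^2\ge M_n^2-rT/(4l_n)$. So $M^2$ is the increasing limit of the continuous functions $M_n^2-rT\tau_n/4$.

Finally, take the logarithmic derivative of \eqref{gauss} at $a=l_n/c_n-1$. It expresses $\beta M_n^2$ as an increasing affine function of the mean of $|v|^2$ under the normalized integrand on the right. For large $n$ this mean increases with $\beta$, because $\Psi(t_n,\cdot)$ is increasing by Lemma \ref{mono}.
\end{proof}

\section{Statement of the Auxiliary Theorems. The proof of Theorems 1.1 and 1.2.}

The constant $1$ solves \eqref{pdeG}. By Lemma \ref{sturm}, the number of sign changes of $\Gamma(t,\cdot)-1$ is equal to a constant $\cN(T)$ for all large $t$. For large $t$ all zeros of this function are simple, and $\Gamma(t,0)\ne1$.

\medskip\noindent
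{\bf Definition of the three regions.} {\it A temperature $T$, or its inverse $\beta$, is in the high temperature region if $\cN(T)=0$, in the low temperature region if $\cN(T)=1$, and in the exceptional set $\cE$ if $\cN(T)\ge2$.}

\medskip
Thus $T$ is in the high temperature region if and only if $\sup_y\Gamma(t,y)<1$ for some $t$, and then for all later $t$.

\begin{theorem}\label{A1}
The high temperature region is a half-line $(T_c,\infty)$ with $0\le T_c<\infty$, and $T_c>0$ if and only if \eqref{dyson} holds. The conclusions of Theorem \ref{T1} are valid in this region.
\end{theorem}

This contains Theorem \ref{T1}. Outside Section 4 we now assume \eqref{dyson}, and we put $\beta_c=1/T_c$ and
\[
\cG(t)=m\int_t^\infty\ep(t')\,dt',\qquad\text{so that}\qquad\cG(t_n)\sim m\tau_n/6,\quad\ep=o(\cG).
\]

Let $\beta_0$ be in the low temperature region. Choose a time $t_*\ge1$ among the $t_n$, and a compact interval $I$ with $\beta_0$ in its interior, such that for all $\beta\in I$ the function $\Gamma(t_*,\cdot)-1$ has exactly one zero, and this zero is simple. For $t\ge t_*$ and $\beta\in I$, let $R=R(t)$ be the point where $\Gamma(t,\cdot)-1$ changes sign, with $R=0$ if there is none. It is continuous in $(t,\beta)$. Put
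\[
S=R^2,\qquad g=\ep/S,\qquad S_n=S(t_n),\qquad g_n=g(t_n).
\]
The constants below, and the meaning of ``large $t$'', are uniform in $\beta\in I$.

\begin{theorem}\label{A2}
For each $K\ge2$ there is $C_K$ such that for large $t$ and all $\beta\in I$, with $\rho=\max(R,\sqrt\ep)$,
\begin{align*}
U(t,y)&\le\max(\rho+C_K\ep/\rho,\ y/K)&&\text{for }y\ge0,\\
U(t,y)&\ge R-C_K\ep/R&&\text{for }y\ge R/K,\text{ if }R>0 .
\end{align*}
\end{theorem}

\begin{theorem}\label{A3}
Let $T$ be in the low temperature region. Then $M$ is finite and continuous at $T$, the conclusions of Theorem \ref{T2}(3) hold, and $S(t)-\beta M^2(T)\sim\cG(t)$.
\end{theorem}

\begin{theorem}\label{A4}
The set $\cE$ has no positive accumulation point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
Only part (2) needs an argument. We have $M=0$ for $T>T_c$, and so $M(T_c)=0$ by lower semicontinuity. The low temperature region is dense in $(0,T_c)$ and $\beta M^2$ is monotone, so $M$ is finite.

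Given $\beta>\beta_c$, choose $\beta_c<\beta_1<\beta_2<\beta$ in the low temperature region. By Lemma \ref{mono} there is $\alpha>1$ such that $U_{\beta_2}\ge\alpha U_{\beta_1}$ for large $t$. As $U$ increases in $y$, this gives $R_{\beta_2}\ge\alpha R_{\beta_1}$. By Theorem \ref{A3}, $S_{\beta_2}\ge(\alpha^2+o(1))\cG$, and the same theorem then shows that $M>0$ at $\beta_2$. By monotonicity, $M>0$ at $\beta$.
\end{proof}

\section{The High Temperature Region. The proof of Theorem 3.1.}

We compare $U$ with functions $a(t)+b(t)y$, where $a\ge0$ and $b>0$. They dominate $U$ at $y=0$ and for large $y$, so the maximum principle applies. Such a function is a supersolution of \eqref{pdeU} if
\[
\dot a+\dot by\ge-\frac{\ep ma}{2y^2}+ab+b(b-1)y .
\]
This holds if $\dot a=ab$ and $\dot b=b(b-1)$. It also holds if
\begin{equation}\label{super}
\dot a=-ab,\qquad b\le1/4,\qquad\dot b\ge-b/4,\qquad64a^2b\le\ep .
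\end{equation}
Indeed, since $m\ge1$, it is then enough that $2ab\le by/2+\ep a/(2y^2)$. The first term on the right suffices for $y\ge4a$, and the second for $y\le4a$.

\begin{lemma}\label{exit}
Let $A(t)=\sup_y(U(t,y)-y/2)$.
\begin{enumerate}
\item[(a)] If $t\ge t'$, then $U(t,y)\le2A(t')+e^{t'-t}y$ and $A(t)\le2A(t')$.
\item[(b)] For each $K\ge1$ there is $L$ such that, for large $t$ and all $\beta$, the bound $A(t)\le K\sqrt{\ep(t)}$ implies $\sup_y\Gamma(t+L,y)\le1/2$.
\end{enumerate}
Hence $A^2/\ep\to\infty$ outside the high temperature region.
\end{lemma}

\begin{proof}
For (a), take $b=1/(1+e^{t-t'})$ and $a=2A(t')(1-b)$.

For (b), choose the unit of length so that $\ep(t)=1$. By \eqref{slow}, $\ep\ge1/3$ on a time interval of any prescribed length after $t$, if $t$ is large. Put $b=1/(768K^2)$. By (a), after a time $\log(1/b)$ we have $U\le2K+by$. Now use \eqref{super} with this constant $b$. After a further time depending only on $K$ we have $U\le b(1+y)$, so $\Gamma\le2b$ for $y\ge1$. By \eqref{mgf}, $\Gamma\exp(\ep^{-1}\int_0^yU)$ is a power series in $y$ with nonnegative coefficients. Hence $\Gamma\le2be^{6b}<1/2$ for $y\le1$.
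\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
The high temperature region is open by continuity. By Lemma \ref{mono} it contains, with any temperature, all higher ones. By \eqref{mgf} and the monotonicity of $U$,
\begin{equation}\label{start}
\sup_y\Gamma(0,y)\le4c_0\sup_{h>0}h^{-2}\log E_{0,0}e^{hx_1}.
\end{equation}
The right-hand side is $O(\beta)$ by Condition A, so the region is not empty.

\emph{The limit theorem.} Let $T>T_c$. Comparison with \eqref{const} gives $\Gamma(t,y)\le Ce^{-t}$. Let $\eta_n=2^{n/2}x$ under $E_{t_n,0}$. By \eqref{mgf}, $Ee^{v\cdot\eta_n}\le e^{C|v|^2}$ for all $n$. The law of $\eta_{n+1}$ is that of $(\eta_n+\eta_n')/\sqrt2$, with $\eta_n'$ an independent copy, tilted by $e^{\delta_n|\eta|^2}$. Here $\delta_n=2^{-n-2}(2c_n-c_{n+1})$ is positive and summable. Consequently
\[
E|\eta_n|^2=re^{t_n}\Gamma(t_n,0)/c_0
\]
increases to a finite positive limit. The characteristic functions satisfy $|f_{n+1}(s)-f_n(s/\sqrt2)^2|\le C\delta_n|s|^2$, and so
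\[
|f_{n+k}(s)-f_n(2^{-k/2}s)^{2^k}|\le C|s|^2\sum_{j\ge n}\delta_j .
\]
Letting $k\to\infty$ and then $n\to\infty$, we see that $\eta_n$ has a Gaussian limit. Passing to $\mu_n$ amounts to a tilt by $e^{l_n2^{-n}|\eta|^2/2}$, which changes neither this limit nor that of the second moments. This proves the conclusions of Theorem \ref{T1}. It also shows that
\begin{equation}\label{chi}
e^{t_n}\Gamma(t_n,0)\le\frac{c_0\chi(T)}{rT}\le e^{t'}\qquad\text{for all $n$, if }\sup_y\Gamma(t',y)\le\tfrac12 .
\end{equation}

\emph{Positivity of $T_c$.} Under \eqref{dyson}, Lemma \ref{ir} gives $T_c>0$. Suppose that \eqref{dyson} fails and that some $T$ is outside the high temperature region. Then $A$ is bounded and $A^2/\ep\to\infty$, so $\ep\to0$. Define $\tilde\ep$ by interpolating the values $\tilde\ep(t_n)=1/(3c_n)$ linearly on the logarithmic scale. Starting at a large time $t'$, put
\[
a^2(t)=(2A(0)+1)^2-\frac1{32}\int_{t'}^t\tilde\ep,\qquad b=\frac{\tilde\ep}{64a^2}.
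\]
Then $e^{-t'}\le b(t')<1/4$, so $U\le a+by$ at time $t'$ by Lemma \ref{exit}(a). The conditions \eqref{super} hold until $b$ reaches $1/4$, and it does reach this value because $\int\tilde\ep=\infty$. At that time $A^2\le a^2\le\ep/16$, a contradiction.
\end{proof}

\section{Comparison with Lee--Yang Solutions. The proof of Theorem 3.2.}

By Lemma \ref{exit}(a) there is $\rho_0$ such that $\max(R,\sqrt\ep)<\rho_0$ for all $t\ge t_*$ and $\beta\in I$. Put $a_0=\rho_0^2+(r+2)\int_0^\infty\ep$ and $s=y^2$. Let $N$ be an integer with $L=4\ep(t_*)N>a_0$. For $0\le a\le a_0$, start \eqref{flow} at time $t_*$ from
\[
\tilde Z=e^{-s/(4\ep(t_*))}(L-a+s)^N,\qquad\text{so that}\qquad\tilde\Gamma(t_*,\cdot)=\frac12+\frac L{2(L-a+s)}.
\]
As $N\to\infty$, this function tends to $1$ in $C^1$ on bounded sets, uniformly in $a$. It exceeds $1/2$, whereas $\Gamma(t_*,y)<1/2$ for large $y$. We can therefore fix $N$ so that $\Gamma-\tilde\Gamma$ has exactly one sign change at time $t_*$, for all $a\le a_0$ and $\beta\in I$.

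\begin{lemma}\label{LY}
For $t\ge t_*$ there are finitely many numbers $s_j(t)>0$ such that
\[
\tilde\Gamma=\gamma_0(t)+\sum_j\frac{2\ep}{s+s_j},\qquad\gamma_0(t)=\frac1{1+e^{t-t_*}} .
\]
\end{lemma}

\begin{proof}
This is the polynomial case of the Lee--Yang property; see \cite{Ko}. We must show that $\tilde Z_t$ is a Gaussian times a polynomial $P(s)$ with negative zeros. Squaring preserves this form. Under Gaussian convolution, the Gaussian factor evolves as it would alone, which gives $\gamma_0$. The factor $P$ is replaced by $e^{\tau\Delta}P=\lim_k(1+\tau\Delta/k)^kP$ for some $\tau>0$, with a rescaled argument. Now
\[
\frac{\Delta P}P=4\,\frac{P_s}P\Bigl(\frac{sP_{ss}}{P_s}+\frac r2\Bigr).
\]
For $\operatorname{Im}s>0$, partial fractions show that the two factors have arguments in $(-\pi,0)$ and $[0,\pi)$. Their product is not a negative number, so $(1+\delta\Delta)P$ has only real zeros for $\delta>0$. By Hurwitz's theorem the same holds for $e^{\tau\Delta}P$. All these polynomials have positive coefficients, so their zeros are negative.
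\end{proof}

The next estimate is the central step of the paper.

\begin{lemma}\label{grad}
{\rm(a)} For each $K\ge2$ and large $t$, uniformly in $a$, the function $\tilde U=y\tilde\Gamma$ satisfies $\tilde U'\le C_K\ep/y^2$ wherever $1/K\le\tilde\Gamma\le K$.

{\rm(b)} For every $t\ge t_*$ and $0<\rho\le\rho_0$ there is $a\le a_0$ with $\tilde\Gamma(t,\rho)=1$.
\end{lemma}

\begin{proof}
We omit the tildes. In the variable $s$, equation \eqref{pdeG} reads
\begin{equation}\label{pdes}
\partial_t\Gamma=\ep\bigl(2s\Gamma_{ss}+(r+2)\Gamma_s\bigr)+(\Gamma-1)(\Gamma+2s\Gamma_s).
\end{equation}
Let $\gamma(t)>\gamma_0(t)$ solve \eqref{const}. As $\Gamma_s<0$, the equation $\Gamma=\gamma(t)$ defines a curve $s=s(t)$. On this curve put
\[
H=U^2=\gamma^2s,\qquad\pi_k=\frac1\gamma\sum_j\frac{2\ep}{s+s_j}\Bigl(\frac s{s+s_j}\Bigr)^k,\qquad p=\frac{\pi_2}{\pi_1}\in(0,1).
\]
Then $\partial_s^k\Gamma=(-1)^kk!\,\gamma\pi_k/s^k$ and $yU'/U=1-2\pi_1$. By the Cauchy--Schwarz inequality, $\pi_3/\pi_1\ge p^2$. From \eqref{pdes} we get
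\begin{equation}\label{H}
\dot s=-2s(\gamma-1)-\ep(r+2-4p),\qquad\dot H=-\ep\gamma^2(r+2-4p)\le0 .
\end{equation}
Differentiating \eqref{pdes} in $s$ and using \eqref{H}, we find that along the curve
\[
\frac d{dt}\log|\Gamma_s|=\frac\ep s\Bigl(12\frac{\pi_3}{\pi_1}-4p-8p^2\Bigr)+\gamma(1-2\pi_1)+3(\gamma-1).
\]
Since $\pi_1=s|\Gamma_s|/\gamma$, it follows that
\begin{align*}
\frac d{dt}\log\pi_1&=\gamma(1-2\pi_1)+\frac\ep s\Bigl(12\frac{\pi_3}{\pi_1}-8p^2-r-2\Bigr)\\
&\ge\gamma(1-2\pi_1)-\frac\ep s(r+2-4p^2)\ \ge\ \gamma(1-2\pi_1)+2\frac{\dot H}H .
\end{align*}
The last inequality is equivalent to $r-2+4(1-p)^2\ge0$. Thus $F=H^2/(2\pi_1)$ satisfies
\begin{equation}\label{F}
\dot F\le\gamma(H^2-F).
\end{equation}

Fix a large time $t^\circ$ and a point $y>0$ at which $\Gamma\in[1/K,K]$, and follow the curve through it backwards to time $t_*$. By \eqref{const}, $\gamma$ stays in $[1/K,K]$, and $\gamma(t_*)\ge3/4$. The curve cannot reach $s=0$, by \eqref{H}. It cannot reach infinity, since $\gamma>\gamma_0$. The explicit initial data show that $s(t_*)$ is bounded, and hence so is $F(t_*)=\gamma^5s(L-a+s)^2/L$.

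Let a circle denote values at $t^\circ$. By \eqref{H} and \eqref{slow},
\[
H(t)-H^\circ\le C\ep^\circ e^{(t^\circ-t)/(4K)}.
\]
Integration of \eqref{F} now gives
\begin{align*}
F^\circ-(H^\circ)^2&\le Ce^{-t^\circ/K}+K\int_{t_*}^{t^\circ}e^{-(t^\circ-t)/K}\bigl(H(t)^2-(H^\circ)^2\bigr)dt\\
&\le C\ep^\circ(H^\circ+\ep^\circ).
\end{align*}
Hence $yU'/U=1-H^2/F\le C\ep/H$ at our point if $H\ge\ep$. If $H<\ep$ this bound is trivial. Since $U\ge y/K$, part (a) follows.

For (b), take $\gamma\equiv1$. If $a=a_0$, the curve starts at $s=a_0$, and by \eqref{H} it stays above $\rho_0^2$. So $\Gamma(t,\rho)\ge1$. If $a=0$, then $\Gamma\le1$ at all times. Continuity in $a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
By Lemma \ref{sturm}, $\Gamma-\tilde\Gamma$ has at most one sign change at time $t$, and it is negative for large $y$. Given $0<\rho\le\rho_0$, choose $a$ as in Lemma \ref{grad}(b).

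If $\Gamma(t,\rho)<1$, then $U\le\tilde U$ on $[\rho,\infty)$, and $U\le\rho$ on $[0,\rho]$. Since $\tilde\Gamma$ decreases, Lemma \ref{grad}(a) gives $\tilde U(y)\le\max(\rho+C_K\ep/\rho,\,y/K)$ for $y\ge\rho$. Let $\rho$ decrease to $\max(R,\sqrt\ep)$ to get the upper bound.

If $\Gamma(t,\rho)>1$, then $U\ge\tilde U$ on $[0,\rho]$. At $y=\rho/K$ either $\tilde\Gamma>K$, and then $\tilde U>\rho$, or Lemma \ref{grad}(a) gives $\tilde U\ge\rho-KC_K\ep/\rho$. Let $\rho$ increase to $R$, and use the monotonicity of $U$.
\end{proof}

\section{The Low Temperature Region. The proof of Theorem 3.3.}

Theorem \ref{A2} with $K=2$ and Lemma \ref{exit}(b) show that for each $g_0>0$ there is $L$ such that, for large $t$ and all $\beta\in I$,
\begin{equation}\label{out}
g(t)\ge g_0\quad\Longrightarrow\quad\sup_y\Gamma(t+L,y)\le1/2 .
\end{equation}
Hence $g(t)\to0$ uniformly on $I\cap[\beta_c,\infty)$. Put
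\[
w(t,z)=U(t,Rz)/R-1,\qquad w_k=\partial_z^kw(t,1).
\]

\begin{lemma}\label{mom}
Fix $K$. Let $t$ be large, $\beta\in I$, $g(t)\le1$ and $1/K\le z\le K$. Under $E_{t,Rz}$, each moment of $R(x_1-R)/\ep$ and of $x_2/\sqrt\ep$ is bounded by a constant. Moreover, $|\partial_z^kw|\le C_{k,K}\,g$ for all $k\ge0$.
\end{lemma}

\begin{proof}
By Theorem \ref{A2}, $|U-R|\le C\ep/R$ on $[R/(2K),2KR]$. Formula \eqref{mgf} with $v=\pm Re_1/(2K)$ and $v=\pm\sqrt\ep\,e_2$ then bounds exponential moments of both variables. For $k\ge1$, $\partial_z^kw$ is $g$ times the cumulant of order $k+1$ of the first variable.
\end{proof}

When $g$ is small we may differentiate the identity $U(t,R)=R$. By \eqref{pdeU},
\begin{equation}\label{Sdot}
\dot S=-\ep\Theta,\qquad\Theta=m-\frac{w_2}{1-w_1}=m+O(g).
\end{equation}
So $S(t)$ has a limit $S_\infty$, and
\begin{equation}\label{Sas}
S(t)=S_\infty+(1+o(1))\cG(t)\qquad\text{uniformly on }I\cap[\beta_c,\infty).
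\end{equation}
In particular, $S_\infty$ is continuous on this set. Fix $\beta$ in it, and put $\zeta=c_n(|x|^2-S_n)/2$.

\begin{lemma}\label{zeta}
For every $a>-1$ the integrals $\int e^{a\zeta}dq_n$ are bounded. Under $q_n$, the law of $\zeta-\int\zeta\,dq_n$ converges in total variation to that of
\[
\zeta_*=\sum_{k\ge0}2^{-k-2}(d_k-\chi^2_{d_k}).
\]
\end{lemma}

\begin{proof}
Let $f(z)=g_n^{-1}\int_1^zw(t_n,u)\,du$. Then $Z_{t_n}(Rz)$ is proportional to $\exp\{f(z)-(z-1)^2/(2g_n)\}$. By \eqref{gauss},
\[
\int e^{a\zeta}dq_n=(1+a)^{-r/2}\frac{\mathcal I(a)}{\mathcal I(0)},\qquad
\mathcal I(a)=\int_0^\infty\exp\Bigl\{f(z)-\frac{(z-1-a)^2}{2(1+a)g_n}\Bigr\}z^m\,dz .
\]
By Theorem \ref{A2}, $|f|\le C_K$ on $[1/K,K]$, and
\[
f(z)\le C_K(1+z)+\frac{1+z^2}{Kg_n}\qquad\text{for all }z\ge0.
\]
If $K$ is large in terms of $a$, the complement of $[1/K,K]$ contributes $O(e^{-c/g_n})$ to $\mathcal I(a)$. So $\mathcal I(a)\asymp\sqrt{g_n}$, which proves the first claim.

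In \eqref{rec}, let $\zeta,\zeta'$ correspond to $x,x'$, and put $\Lambda=c_n|x-x'|^2/8$. The new value of $\zeta$ is
\[
\frac{c_{n+1}}{c_n}\Bigl(\frac{\zeta+\zeta'}2-\Lambda\Bigr)+\frac{c_{n+1}}2(S_n-S_{n+1}),
\]
and the last term tends to $m/4$ by \eqref{Sdot}. If $\vartheta$ is the angle between $x$ and $x'$, then
\[
\Lambda=\tfrac18c_n(|x|-|x'|)^2+\tfrac14c_n|x||x'|(1-\cos\vartheta).
\]
Given the two radii, the angle has the weight $g_n^{-m/2}e^{-2\Lambda}\sin^{m-1}\vartheta\,d\vartheta$, up to a factor depending only on $n$. For bounded $\zeta,\zeta'$, the first term of $\Lambda$ is $O(g_n)$ and $c_n|x||x'|\sim1/g_n$. So the image of this weight under $\Lambda$ converges in total variation to a fixed multiple of the law of $\chi_m^2/4$. Its mass is always at most $C(1+|\zeta|+|\zeta'|)^{m/2}$: it is bounded if both radii exceed $R/2$, and otherwise $|\zeta|+|\zeta'|\ge3/(8g_n)$.

It follows that, up to $o(1)$ in total variation, $\zeta,\zeta',\Lambda$ are independent, with $\zeta,\zeta'$ distributed as under $q_n$ and $\Lambda$ as $\chi^2_m/4$. Take any subsequence of $n$ along which the centered $\zeta$ under $q_{n-k}$ has a limit $\zeta^{(k)}$ for every $k\ge0$. Then
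\[
\zeta^{(k)}\stackrel d=\tfrac12\bigl(\zeta^{(k+1)}+\zeta^{(k+1)\prime}\bigr)+\tfrac14(m-\chi^2_m),
\]
with independent terms. The variances are bounded, so iteration gives $\zeta^{(0)}\stackrel d=\zeta_*$. Convolution with the density of $\chi_m^2/4$ turns this weak convergence into convergence in total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A3}]
The law of $x$ under $\mu_n$ is $q_n$ tilted by $e^{-(1-l_n/c_n)\zeta}$, and $1-l_n/c_n\to2/3<1$. By Lemma \ref{zeta}, under $\mu_n$ the variable $\zeta$ has bounded exponential moments of small order. After centering, it converges to $\zeta_*$ tilted by $e^{-2\zeta_*/3}$ and centered. This tilt replaces the coefficient $2^{-k-2}$ by $(2^{k+2}-4/3)^{-1}$. Since
\[
\frac{l_n}T|\bar\sigma_n|^2=l_nS_n+\frac{2l_n}{c_n}\,\zeta,
\]
we obtain \eqref{law}, and also $\beta M_n^2=S_n+O(1/l_n)$. Thus $S_\infty=\beta M^2$, and \eqref{size} follows from \eqref{Sas} and $\lambda_n\to\infty$. Moreover $l_nM_n^2\to\infty$, so $|\bar\sigma_n|/M_n\to1$ in probability. Continuity of $M$ follows from that of $S_\infty$; at $\beta_c$ we also use that $M=0$ for $\beta\le\beta_c$, by Theorem \ref{A1} and Lemma \ref{ir}.
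\end{proof}

\section{The Exceptional Temperatures. The proof of Theorems 3.4 and 1.4.}

We first show that the zeros belonging to two different temperatures become separated.

\begin{lemma}\label{sep}
Let $\beta>\beta'\ge\beta_c$. There are arbitrarily large $t$ such that, for some $\rho>0$, we have $\Gamma_\beta(t,\cdot)>1$ on $[0,\rho]$ and $\Gamma_{\beta'}(t,\cdot)<1$ on $[\rho,\infty)$.
\end{lemma}

\begin{proof}
\emph{Choice of scales.} By Lemma \ref{mono} there is $\alpha\in(1,2)$ with $U_\beta\ge\alpha U_{\beta'}$ for large $t$. Let $A$ be the function of Lemma \ref{exit} for $\beta'$. The nonincreasing function $A^*(t)=\sup_{t'\ge t}A(t')$ lies between $A$ and $2A$. It does not decay exponentially, since $A^2/\ep\to\infty$. So there are $n_j\to\infty$ with $A^*(t_{n_j+j})\ge A^*(t_{n_j})/2$.

For each $j$, take $A(t_{n_j})$ as the unit of length. In these units $c_{n_j}\to\infty$, and $A(t_{n_j+k})\ge1/4$ for $0\le k\le j$. The convex functions $\varphi_j(y)=\int_0^yU_{\beta'}(t_{n_j},u)\,du$ lie between $0$ and $y+y^2/4$. Passing to a subsequence, we may assume that they converge locally uniformly to a convex nondecreasing function $\varphi$.

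\emph{The limit of small viscosity.} For $\kappa\in\{1,\alpha\}$, start \eqref{flow} at time $t_{n_j}$ from $\exp\{-c_{n_j}(y^2/2-\kappa\varphi_j)\}$, and call the resulting solution $U^\kappa$. Then $U^1=U_{\beta'}$, and $U^\alpha\le U_\beta$ by (P1). The function $V^\kappa=y^2/2-\kappa\varphi$ tends to infinity with $y$. Let $\mathcal M^\kappa$ be the compact set of its minimum points.

By Laplace's method, as $j\to\infty$ one step of \eqref{flow} sends $V$ to $\min_u[2V(u)+(y-u)^2]$, up to a constant. After $k$ steps we get
\[
\min_{u\ge0}\Bigl[2^kV^\kappa(u)+\frac{(y-u)^2}{2(1-2^{-k})}\Bigr].
\]
As $k\to\infty$ this tends, up to a constant, to $\frac12\operatorname{dist}(y,\mathcal M^\kappa)^2$. Therefore
\begin{equation}\label{hopf}
\lim_{k\to\infty}\lim_{j\to\infty}\int_0^yU^\kappa(t_{n_j+k},u)\,du=\max_{u\in\mathcal M^\kappa}(uy-u^2/2)+\const .
\end{equation}
The slopes of the right-hand side lie between $\min\mathcal M^\kappa$ and $\max\mathcal M^\kappa$.

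For $k\ge3$ and large $j$, Lemma \ref{exit}(a) gives $U^1\le2+y/4$, so $U^1\le y/2$ for $y\ge8$. As $A\ge1/4$, we must have $U^1(8)\ge1/4$. By \eqref{hopf}, $u_+=\max\mathcal M^1>0$. Since $\varphi$ is nondecreasing, $V^\alpha\ge V^\alpha(u_+)$ on $[0,u_+]$. Since $\varphi$ is convex and $u_+$ minimizes $V^1$, we have $\varphi'(u_+)=u_+$, and so $(V^\alpha)'(u_+)<0$. Hence we can choose $\rho$ with $u_+<\rho<\min\mathcal M^\alpha$.

Fix a small $\delta>0$. Take $k$ large, then $j$ large, and put $n=n_j+k$. By \eqref{hopf} and the monotonicity of $U_\beta$ and $U_{\beta'}$, at both times $t_n$ and $t_{n+1}$ we have $U_\beta(\delta)>\rho$ and $U_{\beta'}(8)<\rho$. Thus $\Gamma_{\beta'}<1$ on $[\rho,\infty)$ and $\Gamma_\beta>1$ on $[\delta,\rho]$.

\emph{The interval $[0,\delta]$.} From here on everything refers to $\beta$. The law of $x$ under $E_{t_{n+1},0}$ is that of the average of two independent samples from $E_{t_n,0}$, tilted by $e^{b|x|^2}$, where $b=c_n-c_{n+1}/2\sim c_n/2$. Since $|x|^2\ge2\rho x_1-\rho^2$, formula \eqref{mgf} shows that the normalizing constant is at least
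\[
e^{-b\rho^2}\bigl(E_{t_n,0}e^{b\rho x_1}\bigr)^2\ge\exp\{b\rho^2-2c_n\rho\delta\}.
\]
If $\delta\le\rho/10$ and $j$ is large, the event $|x|\ge\rho/2$ therefore has probability at least $1/2$. The same is true under $E_{t_{n+1},y}$, since this tilts the law of $|x|$ by an increasing function. The function $\Omega'/\Omega$ is increasing, with positive derivative at $0$. So, with $\kappa_r>0$ depending only on $r$,
\[
U(t_{n+1},y)=E_{t_{n+1},y}\Bigl[|x|\,\frac{\Omega'}\Omega(c_{n+1}|x|y)\Bigr]\ge\kappa_r\,\rho\min(c_{n+1}\rho y,1).
\]
This is at least $2y$ on $[0,\delta]$ if $\delta\le\kappa_r\rho/2$ and $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A4}]
Let $\beta_0\ge\beta_c$. Choose $t'$ so large that for $t\ge t'$ Lemma \ref{mono} applies near $\beta_0$ and all zeros of $\Gamma_{\beta_0}-1$ are simple. The smallest and the largest of them are continuous functions $R_-(t)$ and $R_+(t)$. If $\beta$ is close to $\beta_0$, then at time $t'$ the function $\Gamma_\beta-1$ has at most one zero in $[0,R_-]$ and at most one in $[R_+,\infty)$.

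Let $\beta>\beta_0$. Then $\Gamma_\beta>1$ on the curve $R_+(t)$. By Lemma \ref{sturm}, $\Gamma_\beta-1$ never has more than one sign change to the right of this curve. At a time given by Lemma \ref{sep} it has none to the left. So $\beta$ is not exceptional.

Let $\beta_c\le\beta<\beta_0$. Then $\Gamma_\beta<1$ on the curve $R_-(t)$, so there is at most one sign change to its left. At a time given by Lemma \ref{sep} there is none to its right. Again $\beta$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{sturm}, $\cN(T)$ is at most the number of sign changes of $\Gamma(0,\cdot)-1$. Let $I_k=E_{0,0}|x|^{2k}$ and
\[
\phi(h)=E_{0,0}e^{hx_1}=\sum_{k\ge0}\frac{I_k\,h^{2k}}{2^kk!\,r(r+2)\cdots(r+2k-2)}.
\]
With $h=c_0y$, the function $\Gamma(0,y)-1$ has the sign of $c_0\phi'(h)/h-\phi(h)$. The coefficient of $h^{2k}$ in this series has the sign of $c_0-\alpha_k$, where $\alpha_k=(2k+r)I_k/I_{k+1}$. By Descartes' rule of signs, $\cN(T)\le1$ if $\alpha_k$ is nondecreasing.

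In case (a), $\alpha_k$ is proportional to $2k+r$. In case (b), integration by parts shows that $\alpha_k$ is the mean of $l_0+2TV'(T|x|^2)$ under $E_{0,0}$ tilted by $|x|^{2k+2}$. This mean is nondecreasing in $k$.

In case (c) we have $l_0=1$, $3\le c_0\le3.03$, and $T_c<1$ by \cite[Theorem 3.4]{BM}. Let $T\le1$. If $\epsilon\equiv0$ in \eqref{bmclass}, apply Laplace's method to the log-concave density of $E_{0,y}$ at its maximum point $x_*$. With $v=\kappa T^2|x_*|^2$, it gives
\[
\Gamma(0,y)\sim\frac{c_0}{1+T+v},\qquad U'(0,y)\sim\frac{c_0}{1+T+3v}
\]
as $\kappa\to0$, uniformly in $y$ and $T$. Both quantities are $c_0$ times a variance, so the factor $1+\epsilon$ changes them by a factor of at most $1.01/0.99$. At a point where $\Gamma=1$ we thus have $1+T+v\ge c_0/1.03$, hence $v\ge0.9$, and hence $U'<1$. So $U-y$ has at most one positive zero.

Finally, consider the diluted measure. Here $\alpha_k$ increases for $k\ge1$, so $\cN(T)\le2$. If $\cN(T)=2$, then $\Gamma(t,0)<1$ for all large $t$. Lemma \ref{sep} with $\beta'=\beta_c$ excludes this for $T<T_c$. So on $(0,T_c)$ the function $M$ is continuous, and $|\bar\sigma_n|\to M(T)$ in probability.

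For fixed $\beta$ we have $\phi(h)\le1-p+p\cosh(\sqrt\beta h)$, and \eqref{start} shows that $T_c\to0$ as $p\to0$. Take $p$ so small that $rT_c\tau_0\le1/4$. Since $|\sigma(1)|\in\{0,1\}$, Lemma \ref{ir} gives
\[
\operatorname{dist}(M(T),\{0,1\})^2\le rT\tau_0/4\le1/16,\qquad M^2(T)\ge p-rT\tau_0/4 .
\]
Hence $M(T)\ge3/4$ for small $T$, and by continuity for all $T<T_c$. As $M(T_c)=0$, we get $T_c\in\cE$.
\end{proof}

\section{The Neighborhood of the Critical Point. The proof of Theorem 1.3.}

Now $\beta_c$ is in the low temperature region, and we take $\beta_0=\beta_c$ in Section 3. Let $g_0$ be a small constant, to be fixed in Lemma \ref{cone}. Choose a large $t^*$ among the $t_n$ such that $g<g_0/2$ at $\beta_c$ for $t\ge t^*$. For $\beta$ close to $\beta_c$ put
\[
\bar t(\beta)=\inf\{t\ge t^*:\ g(t)\ge g_0\}.
\]
By Lemma \ref{mono}, $S(t)$ and $\bar t$ are nondecreasing in $\beta$. The time $\bar t$ is infinite for $\beta\ge\beta_c$. For $\beta<\beta_c$ it is finite, $g(\bar t)=g_0$, and $\bar t\to\infty$ as $\beta\uparrow\beta_c$. Since $\Gamma(t,0)\ge1$ for $t^*\le t\le\bar t$, relations \eqref{chi} and \eqref{out} give
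\begin{equation}\label{chit}
\chi(T)\asymp e^{\bar t}\qquad(T\downarrow T_c).
\end{equation}

We need to control the derivative of the solution in $\beta$. Put
\[
\psi_t(z)=\Psi(t,Rz)-\Psi(t,R).
\]

\begin{lemma}\label{cone}
If $g_0$ is small enough, then $|\psi_t^{(j)}(1)|\le C\psi_t'(1)$ for $1\le j\le7$ and all large $t\le\bar t$, uniformly in $\beta$ near $\beta_c$.
\end{lemma}

\begin{proof}
Let $W=[1/4,12]$ and $\psi=\psi_{t_n}$, and put
\[
a_n=\psi'(1),\qquad b_n=\max_{2\le j\le7}\sup_W|\psi^{(j)}|,\qquad N_n=\sup_{z\ge0}\frac{|\psi(z)|}{1+z^2}.
\]
By Lemma \ref{mono}, $a_n\ge1/(4\beta g_n)$ is bounded below. At time $t^*$ the three numbers are bounded uniformly in $\beta$. For $N_n$ this follows from \eqref{psi}, because Condition A and Jensen's inequality give $E_{t^*,y}|\xi_1|^2\le C(1+y^2)$.

In the estimates for one step, the constants do not depend on $g_0$. Choose the unit of length so that $R(t_n)=1$, and write $g=g_n$. Let $t_n<t\le\min(t_{n+1},\bar t)$. By \eqref{Sdot}, $1-Cg\le R(t)\le1$. By \eqref{lin}, $\Psi(t,y)=2E\psi(|Y|)+\const$, with $Y$ as in \eqref{bridge}. Put $\bar y=1+\theta(y-1)$. Lemma \ref{mom} shows that for $1/5\le y\le20$ and every $p$,
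\begin{equation}\label{near}
\|Y-\bar ye_1\|_p\le C_p\sqrt D\le C_p'\sqrt g .
\end{equation}

\emph{Local estimates.} Let $1/5\le y\le12$ and $0.6\le\bar y\le7$. We claim that
\begin{equation}\label{loc}
|\partial_y\Psi(t,y)-2\theta\psi'(\bar y)|\le\mathcal R,\qquad|\partial_y^j\Psi(t,y)|\le2\theta^2b_n+\mathcal R\quad(2\le j\le7),
\end{equation}
where $\mathcal R=C\sqrt g\,(a_n+b_n+N_n)$. Using a fixed cutoff, write $\psi=f+f_1$, where $f$ is supported in $W$ and equals $\psi$ on $[1/2,11]$. Then $\|f\|_{C^7}\le C(a_n+b_n)$.

The density of $Y$ depends on $y$ through the tilt $e^{yY_1/D}$. By \eqref{near},
\[
|\partial_y^jEf_1(|Y|)|\le CD^{-j/2}\,\|f_1(|Y|)\|_2\le CgN_n,
\]
because $f_1(|Y|)=0$ unless $|Y-\bar ye_1|\ge0.1$.

For $F(Y)=f(|Y|)$ we differentiate \eqref{bridge} instead. This gives
\[
\partial_y^jEF(Y)=\sum_{i=0}^j\binom ji\theta^i\,E\bigl[\partial_1^iF(Y)\,H_{j-i}\bigr],
\]
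where $H_k$ is the $k$th derivative in $y$ of the density of $E_{t,y}$, divided by this density. For $k\ge1$ we have $EH_k=0$. Also, $H_k$ is a polynomial in $(x_1-R(t))/\ep$ and its cumulants, so $\|H_k\|_2\le C$ by Lemma \ref{mom}. In the terms with $i<j$ we may therefore subtract $\partial_1^iF(\bar ye_1)$, and \eqref{near} bounds them by $\mathcal R$. In the term with $i=j$ we use
\[
\partial_1^jF(Y)=f^{(j)}(|Y|)+O\bigl(|Y-\bar ye_1|\,\|f\|_{C^7}\bigr).
\]
Together with \eqref{near}, this proves \eqref{loc}.

\emph{A global estimate.} Now let $t=t_{n+1}$, so that $0.49\le\theta\le0.51$. We claim that for all $y\ge0$, if $g_0$ is small,
\begin{equation}\label{far}
2E\bigl[1+|Y|^2;\ |Y|\notin W\bigr]\le0.8\,(1+y^2).
\end{equation}
Let $y\ge20$. By \eqref{mgf}, $Ee^{\pm x_1/\ep}\le e^{U(t,y+1)/\ep}$ and $Ex_2^2\le\ep$. By Theorem \ref{A2}, $U(t,y+1)\le0.06y$. So $\|Y\|_2\le0.6y$ by \eqref{bridge}, and \eqref{far} follows.

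Let $y\le20$. By (P1), the contribution of $|Y|>12$ is at most its value at $y=20$, which is $O(g)$ by \eqref{near}. Likewise, the probability of $|Y|<1/4$ is at most its value at $y=0$. There $|Y|$ has a density proportional to
\[
u^m\exp\Bigl\{\frac1g\Bigl(2\int_0^uU(t_n,v)\,dv-\frac{u^2}{1-\theta}\Bigr)\Bigr\}.
\]
We have $U\le1$ on $[0,1]$, and $U\ge0.99$ on $[0.01,\infty)$ by Theorem \ref{A2}. So the expression in the inner parentheses is at most $0.38$ on $[0,1/4]$ and at least $0.43$ on $[0.49,0.5]$. The probability is thus $O(e^{-0.05/g})$, which proves \eqref{far}.

\emph{Iteration.} On $W$ we have $|\psi|\le C(a_n+b_n)$. Hence \eqref{near}, \eqref{loc} and \eqref{far} give
\begin{gather*}
a_{n+1}\ge0.98a_n-\mathcal R,\qquad b_{n+1}\le0.53b_n+\mathcal R,\\
N_{n+1}\le0.8N_n+C_1(a_n+b_n)+\mathcal R,
\end{gather*}
with a larger constant in $\mathcal R$. Put $B_n=b_n+N_n/(20C_1)$. If $g_0$ is small, then $B_{n+1}\le0.81B_n+0.06a_n$ and $a_{n+1}\ge0.97a_n-0.01B_n$. So
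\[
B_{n+1}-a_{n+1}\le0.82\,(B_n-a_n).
\]
Since $a_n$ is bounded below, $B_n\le2a_n$ for large $n$. The lemma now follows from \eqref{loc} at $y=R(t)$.
\end{proof}

\begin{lemma}\label{two}
As $n\to\infty$, uniformly in $\beta$ near $\beta_c$ with $t_{n+1}\le\bar t(\beta)$,
\[
\log\frac{\partial_\beta S_{n+1}}{\partial_\beta S_n}=\Bigl(\frac{13m}{24}+o(1)+O(g_n)\Bigr)g_n^2 .
\]
\end{lemma}

\begin{proof}
Put $\eta=\partial_\beta\log S$ and $\omega_k=\partial_\beta w_k/\eta$. Differentiating the definitions of $R$ and $w$, we get
\[
\eta=\frac{2g\,\psi_t'(1)}{1-w_1}>0,\qquad\partial_\beta w=g\psi_t'+\frac\eta2(zw'-1-w).
\]
By Lemmas \ref{mom} and \ref{cone}, $w_k=O(g)$ for all $k$, and $\omega_k=O(1)$ for $k\le6$.

In the variable $z$, equation \eqref{pdeU} reads
\[
\partial_tw=(1+w-z)w'+\frac g2\Bigl(w''+\frac mzw'-\frac m{z^2}(1+w)+\Theta\,(1+w-zw')\Bigr).
\]
Taking $k$ derivatives at $z=1$, where $w=0$, gives
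\[
\dot w_k=-kw_k+Q_k(w_1,\dots,w_k)+gP_k(w_1,\dots,w_{k+2}).
\]
Here $Q_k$ is a quadratic form, $P_k$ is smooth near $0$, and $P_2(0)=-3m$. We differentiate this equation in $\beta$. We have $\partial_\beta g=-g\eta$, and \eqref{Sdot} gives $\dot\eta/\eta=O(g)$. Hence, for $k\le4$,
\[
\dot\omega_k=-k\omega_k-gP_k(0)+O\bigl(g^2+g\max_{j\le k+2}|\omega_j|\bigr).
\]

Since $S$ decreases, \eqref{slow} gives $g(t')\le Ce^{(t-t')/8}g(t)$ for $t'\le t$, and $e^{-t}=O(g^2)$. A first integration therefore shows that $\omega_k=O(g)$ for $k\le4$. By \eqref{Sdot}, $S(t')/S(t)=1+O(g(t)e^{(t-t')/4})$. A second integration then gives
\[
\omega_2(t)=\frac{3m}{S(t)}\,\bar\ep(t)+O(g^2),\qquad\bar\ep(t)=\int_0^te^{-2(t-t')}\ep(t')\,dt' .
\]
Differentiating \eqref{Sdot} in $\beta$, we now obtain
\[
\frac d{dt}\log\partial_\beta S=g\Bigl(\frac{\omega_2}{1-w_1}+\frac{w_2\,\omega_1}{(1-w_1)^2}\Bigr)=\frac{3m\,\ep\bar\ep}{S^2}+O(g^3).
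\]

As $n\to\infty$, the function $2c_n\ep(t_n+u)$ tends almost everywhere to the periodic extension of $e^u$, $0<u\le\log2$. So $2c_n\bar\ep(t_n+u)$ tends to the periodic solution of $v'=-2v+e^u$, which is $\frac13e^u+\frac49e^{-2u}$. Thus
\[
\int_{t_n}^{t_{n+1}}\ep\bar\ep\,dt\sim\frac1{4c_n^2}\int_0^{\log2}\Bigl(\frac13e^{2u}+\frac49e^{-u}\Bigr)du=\frac{13}{72c_n^2}.
\]
Since $g_n=1/(c_nS_n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $S_*(\beta)=\beta M^2$ for $\beta\ge\beta_c$, and $S_*(\beta)=-\cG(\bar t)$ for $\beta<\beta_c$. Then $S_*\ne0$ for $\beta\ne\beta_c$, and $S_*\to0$ as $\beta\to\beta_c$. We have $\tau_{n+1}/\tau_n=1-1/\lambda_n\to1$ and $e^{t_n}\asymp2^n/l_n$. So the definition of $n(T)$ and \eqref{chit} give, on both sides of $T_c$,
\begin{equation}\label{Sstar}
n(T)\to\infty,\qquad|S_*|\sim m\tau_{n(T)}/6 .
\end{equation}

We claim that, as $t\to\infty$,
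\begin{equation}\label{unif}
S(t)=S_*+(1+o(1))\cG(t)\qquad\text{uniformly in $\beta$ with }t\le\bar t(\beta).
\end{equation}
For $\beta\ge\beta_c$ this is \eqref{Sas}. For $\beta<\beta_c$, by \eqref{Sdot} the error is $S(\bar t)+O(\int_t^{\bar t}g\ep)$, and $S(\bar t)=\ep(\bar t)/g_0=o(\cG(t))$. Fix $L$. The times $t'\ge\bar t-L$ contribute $O(L\ep(\bar t))=o(\cG(t))$ to the integral. At the earlier times $g(t')\le C/L$, since $\dot S\le-\ep/2$. As $L$ is arbitrary, \eqref{unif} follows.

Choose $n=n_\beta$ with $\cG(t_n)\sim2|S_*|$ as $\beta\to\beta_c$. Then $t_n<\bar t$. By \eqref{unif} and the mean value theorem,
\[
S_*\sim S_n(\beta)-S_n(\beta_c)=(\beta-\beta_c)\,\partial_\beta S_n(\beta')
\]
for some $\beta'$ between $\beta_c$ and $\beta$. For $j\le n$, the number $S_j(\beta')$ lies between $S_j(\beta_c)$ and $S_j(\beta)$. By \eqref{unif} it is at least $m\tau_j/20$ for large $j$, and
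\[
g_j^2(\beta')=\frac4{m^2\lambda_j^2}\Bigl(1+o(1)+O\Bigl(\frac{\tau_n}{\tau_j}\Bigr)\Bigr),
\]
where $o(1)$ refers to $j\to\infty$, uniformly in $\beta$. Next,
\[
\sum_{j<n}\frac{\tau_n}{\lambda_j\tau_j}\le\tau_n\sum_{j<n}\Bigl(\frac1{\tau_{j+1}}-\frac1{\tau_j}\Bigr)\le1 .
\]
Since $\lambda_j\to\infty$ and $\tau_n\to0$, this implies $\sum_{j<n}\lambda_j^{-2}\tau_n/\tau_j\to0$.

Let $\delta>0$. Summing Lemma \ref{two}, we find that for every sufficiently large fixed $k$, as $\beta\to\beta_c$,
\[
\Bigl|\log\frac{S_*}{\beta-\beta_c}-\log\partial_\beta S_k(\beta_c)-\frac{13}{6m}\sum_{j=k}^{n-1}\lambda_j^{-2}\Bigr|\le\delta\sum_{j=k}^{n-1}\lambda_j^{-2}+o(1).
\]
By \eqref{Sstar}, $Q(T)\sim\beta_cS_*/(\beta-\beta_c)$.

If $\sum\lambda_j^{-2}<\infty$, the two-sided upper and lower limits of $\log Q(T)$ are finite, and they differ by at most $2\delta\sum_j\lambda_j^{-2}$. This proves (1).

If the series diverges, we get (2) with $n$ in place of $n(T)$. The two sums differ by $o(1)$, because $\sum_{n\le j<n(T)}\lambda_j^{-1}\le\log(\tau_n/\tau_{n(T)})$ is bounded and $\lambda_j\to\infty$. The same inequality, taken from $j=0$, shows that in both cases $\log Q(T)=o(|\log\tau_{n(T)}|)$. Hence $M(T)=(T_c-T)^{1/2+o(1)}$.
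\end{proof}

\end{document}
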